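\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\IIi}{$\mathrm{II}_1$ }
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\dit}{d_{\infty,2}}
\newcommand{\puk}[1]{\mathrm{Puk}\left(#1\right)}
\newcommand{\Aa}{\mathcal A}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\title{An explicit path of singular masas in the hyperfinite \IIi factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
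A theorem of A.~Sinclair and S.~White gives a $\dit$-continuous path $A(t)$, $0\leq t\leq 1$, of singular masas in the hyperfinite \IIi factor with Puk\'anszky invariant $\{1\}$ and $\Gamma(A(t))=t$. We give a short, self-contained proof. The whole path is written down at once, by cutting two fixed masas along projections which they have in common. No perturbation theory or limit of masas is needed, and the path satisfies $\dit(A(s),A(t))\leq\sqrt{|s-t|}$.
\end{abstract}

\section{Introduction}\label{Intro}
In 1954 J.~Dixmier \cite{Dixmier} called a maximal abelian self-adjoint subalgebra (masa) $A$ of a \IIi factor \emph{singular} if it contains every unitary $u$ of the factor with $uAu^*=A$. The hyperfinite \IIi factor $R$ has many singular masas, even up to conjugacy by automorphisms. L.~Puk\'anszky \cite{Pukanszky} separated infinitely many of them by a multiplicity invariant, and S.~Neshveyev and E.~St{\o}rmer \cite{NS} used centralising sequences to separate two on which his invariant agrees. A.~Sinclair and S.~White \cite{SW} turned this last idea into a numerical invariant $\Gamma$ and found a continuous path of singular masas along which $\Gamma$ runs through $[0,1]$. The purpose of this paper is to give a simpler proof of their result, which is Theorem \ref{Main} below. It has the following consequence.

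\begin{thm}[Sinclair and White]\label{Uncountable}
The hyperfinite \IIi factor contains a continuum of singular masas which have Puk\'anszky invariant $\{1\}$ and are pairwise non-conjugate under its automorphisms.
\end{thm}

In \cite{SW}, masas are built for a dense set of parameters by a simultaneous induction, and a second induction compares them. The path is then completed using results of E.~Christensen \cite{Christensen}. The invariants are carried to the limit by two continuity theorems, both resting on the perturbation theorem of S.~Popa, A.~Sinclair and R.~Smith \cite{PSS}.

We construct only two masas, $B$ and $C$, in a hyperfinite \IIi factor $Q$. They come from the method of R.~J.~Tauer \cite{Tauer} and, up to indexing, are the two endpoints of the path in \cite{SW}. Taking increasing projections $p_t\in C$ of trace $t$, we put
\begin{equation}\label{Formula}
A(t)=\big(Cp_t\vt B\big)\oplus\big(C(1-p_t)\vt C\big)\subset Q\vt Q.
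\end{equation}
The new ingredient is the first tensor factor. It gives $C\vt B$ and $C\vt C$ common projections of every trace, so that one can be replaced by the other a little at a time. Continuity is then immediate, and the simultaneous induction, the comparison and all the limiting arguments disappear. Sinclair and White consider direct sums at the end of \cite[Section 4]{SW}, and point out that their Puk\'anszky invariant cannot be controlled in general. Here it can, because both masas are built on the same chain of matrix algebras.

What remains is to prove singularity and to exclude centralising sequences, and we deduce both from one matrix identity, Lemma \ref{Identity}. The principles behind these deductions are known. The identity is an exact form of the asymptotic homomorphism conditions of \cite{SS,RSS}, which were applied to Tauer masas in \cite{White.Tauer} and to tensor products in \cite{SSWW}. The use of orthogonality to exclude centralising sequences goes back to Popa \cite{Popa.Orth}. Our version of it is a mixing argument in the sense of \cite{JS,CFM}; related results on Tauer masas and on centralising sequences are given by K.~Mukherjee \cite{Mukherjee}. None of these results is assumed, and the proofs use only textbook facts.

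Section \ref{Prelim} fixes notation and recalls Tauer masas. Sections \ref{Puk} and \ref{Gamma} compute the two invariants for a direct sum. In section \ref{Path} we construct $B$ and $C$ and prove Theorem \ref{Main}.

\section{Preliminaries}\label{Prelim}
Throughout, $N$ is a separable \IIi factor with normalised trace $\tr$. It acts by left multiplication on $L^2(N)$, its completion for the inner product $\ip{x}{y}=\tr(y^*x)$ and the associated norm $\nm{\cdot}_2$. For a von Neumann subalgebra $M$, the orthogonal projection $e_M$ onto $L^2(M)$ restricts to the trace-preserving conditional expectation $\E_M$ of $N$ onto $M$. The distance between two subalgebras is
$$
\dit(M_1,M_2)=\sup\big\{\nm{\E_{M_1}(x)-\E_{M_2}(x)}_2 : x\in N,\ \nm{x}\leq1\big\}.
$$

Let $J$ be the conjugation of $L^2(N)$ extending $x\mapsto x^*$. For a masa $A$, put $\Aa=(A\cup JAJ)''$. The \emph{Puk\'anszky invariant} $\puk{A}$ is the set of $n\in\mathbb N\cup\{\infty\}$ for which $\Aa'(1-e_A)$ has a non-zero summand of type $\mathrm I_n$. In particular $\puk{A}=\{1\}$ whenever $\Aa'$ is abelian.

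Suppose that $N$ is generated by an increasing chain $(N_n)$ of unital full matrix subalgebras, so that $\E_{N_n}(x)\to x$ in $\nm{\cdot}_2$ for each $x\in N$. Given masas $A_n$ of $N_n$ with $A_n\subset A_{n+1}$, the algebra $A=(\bigcup_nA_n)''$ is called a \emph{Tauer masa} for the chain, following \cite{White.Tauer}. The next standard lemma justifies the name.

\begin{lem}\label{TauerLem}
Such an $A$ is a masa in $N$. Moreover $\E_{N_n}(A)=A_n$, and $\E_A$ agrees with $\E_{A_n}$ on $N_n$.
\end{lem}
\begin{proof}
If $a\in A'\cap N$, then $\E_{N_n}(a)$ commutes with $A_n$ and so lies in $A_n$. This gives the second assertion, and letting $n\to\infty$ gives the first. If $x\in N_n$ is orthogonal to $A_n$, then $\ip{x}{a}=\ip{x}{\E_{N_n}(a)}=0$ for all $a\in A$, which gives the third.
\end{proof}

The tensor product of two Tauer masas for $(N_n)$ is a Tauer masa in $N\vt N$ for the chain $(N_n\otimes N_n)$.

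\section{Direct sums and the Puk\'anszky invariant}\label{Puk}
Given masas $X$ and $Y$ in $N$ and a projection $p\in X\cap Y$, write
$$
X\oplus_pY=Xp+Y(1-p).
$$
This is a masa. Indeed, if $x$ commutes with it, then $x$ commutes with $p$, and so $xp$ commutes with $X$ and $x(1-p)$ commutes with $Y$.

\begin{lem}\label{Distance}
For projections $p,q\in X\cap Y$, we have
$$
\dit(X\oplus_pY,X\oplus_qY)\leq\nm{p-q}_2.
$$
\end{lem}
\begin{proof}
The expectation of $x\in N$ onto $X\oplus_pY$ is $\E_X(xp)+\E_Y(x(1-p))$. Subtracting the same expression for $q$ leaves $(\E_X-\E_Y)(x(p-q))$. As $-1\leq e_X-e_Y\leq 1$, this has $2$-norm at most $\nm{x}\nm{p-q}_2$.
\end{proof}

The case $X=Y$ of the next lemma is \cite[Theorem 4.1]{White.Tauer}. The algebra $(X\cup JYJ)'$ and its role in direct sums come from White's work on the mixed Puk\'anszky invariant \cite[Section 2]{White.Values}.

\begin{lem}\label{PukSum}
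If $X$ and $Y$ are Tauer masas for the same chain $(N_n)$, then $\puk{X\oplus_pY}=\{1\}$ for every projection $p\in X\cap Y$.
\end{lem}
\begin{proof}
We first show that $(X\cup JYJ)'$ is abelian. The space $N_n$ is the orthogonal sum of the one-dimensional spaces $eN_nf$, where $e$ and $f$ run through the minimal projections of $X_n$ and $Y_n$. The projection $P_n=e_{N_n}$ commutes with each $eJfJ$. Hence, for $S,T\in(X\cup JYJ)'$, the operators $P_nSP_n$ and $P_nTP_n$ preserve each of these one-dimensional spaces, and so commute. Since $P_n\to1$ strongly, $ST=TS$.

Now let $A=X\oplus_pY$. The projections
$$
pJpJ,\qquad pJ(1-p)J,\qquad (1-p)JpJ,\qquad (1-p)J(1-p)J
$$
lie in $\Aa$, so are central in $\Aa'$, and have sum $1$. Let $z$ be the second of them. It commutes with $X$ and $JYJ$, and both $Xz$ and $JYJz$ are contained in $\Aa$. Therefore $\Aa'z\subset(X\cup JYJ)'$, and $\Aa'z$ is abelian. The other three projections are handled in the same way, with the pairs $(X,X)$, $(Y,X)$ and $(Y,Y)$ in place of $(X,Y)$. Thus $\Aa'$ is abelian.
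\end{proof}

\section{The $\Gamma$-invariant of a direct sum}\label{Gamma}
A \emph{centralising sequence} for $N$ is a bounded sequence $(a_l)$ in $N$ such that $\nm{a_lx-xa_l}_2\to0$ for every $x\in N$. It is \emph{trivial} if $\nm{a_l-\tr(a_l)1}_2\to0$. In a corner $rNr$ these terms refer to the unit $r$ and the normalised trace. (Allowing unbounded sequences would change nothing; see Remark \ref{Unbounded}.)

\begin{dfn}
Let $A$ be a masa in $N$. Call a non-zero projection $r\in A$ a \emph{$\Gamma$-projection} of $A$ if $Ar$ contains a non-trivial centralising sequence for $rNr$. The invariant $\Gamma(A)$ of \cite{SW} is the supremum of the traces of the $\Gamma$-projections. When there are none, $\Gamma(A)=0$ and $A$ is \emph{totally non-$\Gamma$}.
\end{dfn}

An automorphism $\theta$ of $N$ carries the $\Gamma$-projections of $A$ onto those of $\theta(A)$, so $\Gamma(\theta(A))=\Gamma(A)$. We need two familiar properties of centralising sequences.

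\begin{lem}\label{Central}
Let $(a_l)$ be a centralising sequence for $N$.
\begin{enumerate}[(i)]
\item $a_l-\tr(a_l)1\to0$ weakly.
\item If $\nm{a_lx}_2\to0$ for some non-zero $x\in N$, then $\nm{a_l}_2\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Any weak cluster point of the bounded sequence in (i) is central and has trace zero, so is zero. Applying (i) to the centralising sequence $(a_l^*a_l)$ and pairing with $xx^*$ gives $\nm{a_lx}_2^2-\nm{a_l}_2^2\nm{x}_2^2\to0$, and (ii) follows.
\end{proof}

The first half of the next lemma is a variant of \cite[Lemma 4.2]{SW}.

\begin{lem}\label{GammaSum}
Let $X$ and $Y$ be masas in $N$. Suppose that $X$ contains a non-trivial centralising sequence for $N$ and that $Y$ is totally non-$\Gamma$. Then $\Gamma(X\oplus_pY)=\tr(p)$ for every projection $p\in X\cap Y$. If $X$ and $Y$ are singular, then so is $X\oplus_pY$.
\end{lem}
\begin{proof}
In any masa, a non-zero subprojection $q$ of a $\Gamma$-projection $r$ is again a $\Gamma$-projection. Indeed, if $(a_l)$ is a centralising sequence for $rNr$ in the masa, then $(a_lq)$ is one for $qNq$. If the latter is trivial, then $\nm{(a_l-\lambda_lr)q}_2\to0$ for some bounded scalars $\lambda_l$, and Lemma \ref{Central}(ii), applied in $rNr$, shows that $(a_l)$ is trivial.

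Let $A=X\oplus_pY$. As $Ap=Xp$, it follows that $p$ is a $\Gamma$-projection of $A$ unless it is zero. If $r$ is any $\Gamma$-projection of $A$, then $q=r(1-p)$ lies in $Y$ and $Aq=Yq$. Were $q$ non-zero, it would be a $\Gamma$-projection of $Y$. Hence $r\leq p$. So $p$ is the supremum of the $\Gamma$-projections of $A$, and $\Gamma(A)=\tr(p)$.

A unitary $u$ normalising $A$ permutes the $\Gamma$-projections, and therefore commutes with $p$. Then $up+(1-p)$ is a unitary normalising $X$, and $p+u(1-p)$ is a unitary normalising $Y$. When $X$ and $Y$ are singular, this gives $up\in Xp$ and $u(1-p)\in Y(1-p)$, so $u\in A$.
\end{proof}

\begin{rem}\label{Unbounded}
Boundedness is customary but is not written into the definition in \cite{SW}, so we check that it does not affect $\Gamma$. Suppose that a masa $A\subset N$ contains a non-trivial, possibly unbounded, centralising sequence $(a_l)$. After passing to a subsequence and normalising, $\tr(a_l)=0$ and $\nm{a_l}_2=1$. Every weak$^*$ cluster point of the states $x\mapsto\ip{xa_l}{a_l}$ is tracial, so equals $\tr$. Thus $(|a_l|^2)$ converges weakly in $L^1(A)$, and is uniformly integrable by the Dunford--Pettis theorem. If $f$ is the nearest-point map of $\mathbb C$ onto a large enough disc about $0$, then $\nm{f(a_l)-a_l}_2\leq1/2$ for all $l$. As $f$ is $1$-Lipschitz, the joint spectral theorem for left and right multiplication by $a_l$ gives $\nm{f(a_l)x-xf(a_l)}_2\leq\nm{a_lx-xa_l}_2$. So $(f(a_l))$ is a bounded non-trivial centralising sequence in $A$. The same applies in every corner.
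\end{rem}

\section{An explicit path of singular masas}\label{Path}
We now come to the main theorem, which is \cite[Theorem 5.1]{SW} with a modulus of continuity included. Theorem \ref{Uncountable} follows from it, since conjugate masas have the same $\Gamma$-invariant.

\begin{thm}\label{Main}
There are masas $A(t)$, $t\in[0,1]$, in the hyperfinite \IIi factor $R$ such that, for all $s,t\in[0,1]$,
\begin{enumerate}[(i)]
\item $\dit(A(s),A(t))\leq\sqrt{|s-t|}$;
\item $\puk{A(t)}=\{1\}$;
\item $A(t)$ is singular;
\item $\Gamma(A(t))=t$.
\end{enumerate}
\end{thm}

By the last two sections, it is enough to find singular Tauer masas $X$ and $Y$ for one chain which share a diffuse subalgebra, with $X$ containing a non-trivial centralising sequence and $Y$ totally non-$\Gamma$.

As in \cite{SW}, the building blocks are the masas of \cite[Theorem 3.2]{Popa.Orth}, which we recall. Let $k$ be prime and $\omega=e^{2\pi\sqrt{-1}/k}$. In the $k\times k$ matrices $M_k$, let $U$ be the cyclic shift and $V=\mathrm{diag}(1,\omega,\dots,\omega^{k-1})$. The products $U^aV^b$, for $a,b\in\mathbb Z/k\mathbb Z$, form an orthonormal basis. For $i\in\mathbb Z/k\mathbb Z$, the trace-zero unitary $UV^i$ generates the span of the $k$ elements $U^aV^{ia}$, which is therefore a masa. Since $k$ is prime, two of these masas share no basis element except $1$. So they are \emph{orthogonal}: the trace-zero elements of one are orthogonal to the other.

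\begin{notn}
Put $N_0=\mathbb C$. Given a matrix algebra $N_n$ of size $K_n\times K_n$, choose a prime $k_n>K_n$ and put $N_{n+1}=N_n\otimes M_{k_n}$, identifying $N_n$ with $N_n\otimes 1$. Fix pairwise orthogonal masas $D_{n,1},\dots,D_{n,K_n}$ in $M_{k_n}$ and trace-zero unitaries $v_{n,i}\in D_{n,i}$. Let $Q$ be the hyperfinite \IIi factor generated by the chain $(N_n)$, and realise $R$ as $Q\vt Q$. Write $E_n$ for the expectation of $Q$ onto $N_n$, and $F_n=E_n\otimes E_n$ for that of $R$ onto $N_n\otimes N_n$.
\end{notn}

\begin{con}\label{Con}
Let $A_n$ be a masa in $N_n$ with minimal projections $e_1,\dots,e_{K_n}$. We can extend it to a masa of $N_{n+1}$ by the \emph{orthogonal step} or by the \emph{constant step}, given respectively by
$$
A_{n+1}=\bigoplus_{i=1}^{K_n}e_i\otimes D_{n,i}
\qquad\text{and}\qquad
A_{n+1}=A_n\otimes D_{n,1}.
$$
Starting from $\mathbb C$, let $C$ be the Tauer masa of $Q$ obtained by taking the orthogonal step for every $n$. Let $B$ be the one obtained by taking the orthogonal step for even $n$ and the constant step for odd $n$. Put
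$$
X=C\vt B,\qquad Y=C\vt C.
$$
These are Tauer masas in $R$ for the chain $(N_n\otimes N_n)$, and both contain $C\otimes1$.
\end{con}

Orthogonality enters the proof only through the following identity.

\begin{lem}\label{Identity}
Let $A$ be $B$ or $C$, and suppose that the step from $A_n$ to $A_{n+1}$ is orthogonal. If $a\in A_{n+1}$ and $E_n(a)=0$, then
$$
\E_A(xay)=\E_A(x)\,a\,\E_A(y)\qquad\text{for all }x,y\in N_n.
$$
\end{lem}
\begin{proof}
By linearity we may take $a=e_i\otimes d$, where $d\in D_{n,i}$ has trace zero. Then $xay=xe_iy\otimes d$ lies in $N_{n+1}$, so Lemma \ref{TauerLem} and orthogonality give
$$
\E_A(xay)=\sum_j e_jxe_iye_j\otimes\E_{D_{n,j}}(d)=e_ixe_iye_i\otimes d.
$$
This equals $\E_A(x)a\E_A(y)$, because $\E_A(x)=\sum_je_jxe_j$, and likewise for $y$.
\end{proof}

\begin{lem}\label{Singular}
The masas $X$ and $Y$ are singular.
\end{lem}
\begin{proof}
Let $Z$ be $X$ or $Y$, and let $n$ be even. Each of the two tensor factors of $Z$ contains a unitary of the form $\sum_ie_i\otimes v_{n,i}$, to which Lemma \ref{Identity} applies. The tensor product of these two is a unitary $w_n\in Z$ with
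$$
\E_Z(xw_ny)=\E_Z(x)\,w_n\,\E_Z(y)\qquad\text{for all }x,y\in N_n\otimes N_n,
$$
as one sees on elementary tensors. Let $u\in R$ be a unitary normalising $Z$, and put $u_n=F_n(u)$. Since $uw_nu^*\in Z$ and $\nm{u_n}\leq1$,
\begin{align*}
1=\nm{\E_Z(uw_nu^*)}_2&\leq\nm{\E_Z(u_n)w_n\E_Z(u_n^*)}_2+2\nm{u-u_n}_2\\
&\leq\nm{\E_Z(u_n)}_2+2\nm{u-u_n}_2.
\end{align*}
Letting $n\to\infty$ through even values gives $\nm{\E_Z(u)}_2\geq1=\nm{u}_2$, so $u\in Z$.
\end{proof}

\begin{lem}\label{GammaXY}
The masa $X$ contains a non-trivial centralising sequence for $R$, and $Y$ is totally non-$\Gamma$.
\end{lem}
\begin{proof}
For odd $n$, the trace-zero unitary $b_n=1_{N_n}\otimes v_{n,1}$ lies in $B$ and commutes with $N_n$. So the elements $1\otimes b_n\in X$ form a non-trivial centralising sequence for $R$.

We turn to $Y$. Write $N_n^\circ=\{y\in N_n:\E_C(y)=0\}$. For $a\in C$ we have the $\nm{\cdot}_2$-convergent expansion
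$$
a-E_n(a)=\sum_{m\geq n}\big(E_{m+1}(a)-E_m(a)\big),
$$
whose $m$-th term lies in $C_{m+1}$ and is annihilated by $E_m$. Every step for $C$ is orthogonal, so Lemma \ref{Identity} applies to each term. It shows that $\E_C(xay)=\E_C(xE_n(a)y)$ for $x\in N_n$ and $y\in N_n^\circ$. Taking tensor products, and extending by linearity and normality, we obtain
\begin{equation}\label{FiniteRank}
\E_Y(z^*az)=\E_Y(z^*F_n(a)z)\qquad\text{for all }a\in Y,\ z\in N_n^\circ\otimes N_n^\circ.
\end{equation}

Let $r\in Y$ be a non-zero projection. Choose $m$ with $2/K_m<\tr(r)$, and minimal projections $e,f$ of $C_m$ such that $r_1=r(e\otimes f)$ is non-zero. The projection $(1-e)\otimes(1-f)$ has trace at least $1-2/K_m$, so its product $r_2$ with $r$ is also non-zero. As $R$ is a factor, there is an element $z$ of norm one in $r_1Rr_2\subset rRr$. For $n\geq m$, the contraction $z_n=F_n(z)$ satisfies
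$$
z_n\in eN_n(1-e)\otimes fN_n(1-f)\subset N_n^\circ\otimes N_n^\circ.
$$

Let $(a_l)$ be a centralising sequence for $rRr$ in $Yr$. In proving it trivial we may assume that $\tr(a_l)=0$ and $\nm{a_l}\leq1$. Applying (\ref{FiniteRank}) to $z_n$ gives
$$
|\ip{a_lz}{za_l}|=|\ip{z^*a_lz}{a_l}|\leq\nm{\E_Y(z^*a_lz)}_2\leq\nm{F_n(a_l)}_2+2\nm{z-z_n}_2.
$$
By Lemma \ref{Central}(i), $a_l\to0$ weakly. As $F_n$ is normal and has finite rank, $\nm{F_n(a_l)}_2\to0$ for each fixed $n$. Letting first $l$ and then $n$ tend to infinity, we find that $\ip{a_lz}{za_l}\to0$. Hence
$$
\nm{a_lz}_2^2=\ip{a_lz}{a_lz-za_l}+\ip{a_lz}{za_l}\to0,
$$
and $\nm{a_l}_2\to0$ by Lemma \ref{Central}(ii). So $r$ is not a $\Gamma$-projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Being a masa in a \IIi factor, $C$ is diffuse, so it contains an increasing family of projections $(p_t)_{0\leq t\leq1}$ with $\tr(p_t)=t$. Each $p_t\otimes1$ lies in $X\cap Y$, and we define
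$$
A(t)=X\oplus_{p_t\otimes1}Y,
$$
which is the masa (\ref{Formula}). Since $\nm{p_s-p_t}_2=\sqrt{|s-t|}$, Lemma \ref{Distance} gives (i). Lemma \ref{PukSum} gives (ii). Lemmas \ref{Singular} and \ref{GammaXY} supply the hypotheses of Lemma \ref{GammaSum}, which gives (iii) and (iv).
\end{proof}

\begin{rem}
Cutting along common projections also avoids a difficulty in the arXiv version of \cite{SW}. Formula (5.5) there starts a new masa by combining minimal projections from two masas already built. For $t=1/(k_1k_2)$, in the notation of that paper, the first two projections chosen are $e\otimes g$ and $e\otimes h$, where $g$ and $h$ are minimal in two orthogonal masas of the $k_2\times k_2$ matrices. Since $\tr(gh)=k_2^{-2}$, their product is not zero, so that step needs amending as written. Nothing above depends on it.
\end{rem}

\end{document}
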